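\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qodd}{\mathbb{Q}_{\mathrm{odd}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kh}[1]{\llbracket #1\rrbracket}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[Rational unknotting and two-strand twists]{Khovanov Homology, Rational Unknotting\\ and Two-Strand Twists}
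\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iltgen, Lewark and Marino showed that their invariant $\lambda$, which comes from
universal Khovanov homology, is at most the proper rational unknotting number.
We give a short proof of this theorem, over the integers, without computing the
Bar-Natan complexes of rational tangles. We only write down maps between
two-strand twists. The Euclidean algorithm then supplies the maps for all other slopes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A crossing change has only a limited effect on the torsion in deformed Khovanov homology.
Alishahi \cite{Ali} and Alishahi--Dowlin \cite{AD} turned this fact into lower bounds for the
unknotting number, following an idea of Alishahi--Eftekhary \cite{AE} in knot Floer homology.
Iltgen, Lewark and Marino then defined an invariant $\lambda$ that dominates those Khovanov
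bounds, and found that it controls a much larger family of moves.
The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{ILM}}]\label{thm:main}
Every knot $K$ satisfies $\lambda(K)\leq u_q(K)$.
\end{theorem}

Let us explain the right-hand side first.

\begin{dfn}
A 4-ended tangle in a ball is \emph{rational} if it is homeomorphic, as a pair, to two parallel
straight arcs in a ball. A \emph{proper rational replacement} exchanges a rational tangle in a
knot for another one whose arcs join the same pairs of end points.
The \emph{proper rational unknotting number} $u_q(K)$ is the least number of such replacements
needed to turn $K$ into the unknot~$U$.
\end{dfn}

\subsection{The invariant $\lambda$}
Let $R=\Z[G]$ be a polynomial ring, and let $A=R[X]/(X^2+GX)$ be the Frobenius algebra over $R$ with
\[
\epsilon(1)=0,\quad \epsilon(X)=1,\quad
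\Delta(1)=1\otimes X+X\otimes 1+G\,1\otimes 1,\quad \Delta(X)=X\otimes X.
\]
The Khovanov complex that $A$ assigns to a base pointed diagram of $K$ is a complex of
$A$-modules, with $X$ acting at the base point \cite{Kho}.
Setting this action to zero gives the reduced complex $\kh{K}$.
It is a complex of free $R$-modules, whose homotopy type depends only on the unoriented knot~$K$.

\begin{dfn}[\cite{ILM}]
The invariant $\lambda(K)$ is the least $k\geq 0$ for which there are chain maps
$f\colon\kh{K}\to\kh{U}$ and $g\colon\kh{U}\to\kh{K}$, not required to respect any grading,
such that $g\circ f$ and $f\circ g$ are both homotopic to multiplication by~$G^k$.
\end{dfn}

Theorem~\ref{thm:main} will follow from a statement about a single replacement.

\begin{theorem}\label{thm:step}
Let $K$ and $J$ be knots that differ by a proper rational replacement.
Then there are chain maps $f\colon\kh{K}\to\kh{J}$ and $g\colon\kh{J}\to\kh{K}$
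of homological degree zero with $g\circ f\simeq G\cdot\id$ and $f\circ g\simeq G\cdot\id$.
\end{theorem}

\subsection{A comparison with previous proofs}
The proof in \cite[Section~5]{ILM} begins by showing that the Bar-Natan complex of a rational
tangle of positive slope is homotopy equivalent to a recursively defined zigzag complex.
That step builds on work of Thompson \cite{Tho} and Kotelskiy--Watson--Zibrowius \cite{KWZ}.
A long case analysis of the zigzags then produces the required homotopies.
Lewark, Marino and Zibrowius \cite[Theorem~1.2]{LMZ} later established the graded version of the
bound, which includes Theorem~\ref{thm:step}; they also use the explicit complexes of rational tangles.
Eftekhary \cite{Eft} proved an analog in knot Floer homology by means of Heegaard triples.

We need neither the zigzags nor the case analysis. Write $C_x$ for the complex of the rational
tangle of slope~$x$. Our main observation (Proposition~\ref{prop:factor}) is the following:
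\begin{quote}
\emph{If $x$ has odd denominator and $n=\lfloor x\rfloor$, then every chain map
$C_n\to C_{n+1}$ factors through $C_x$ up to homotopy.}
\end{quote}
Because this is a statement about \emph{every} map, it can be transported along equivalences of
categories without keeping track of what happens to any particular map.
This makes for a very short induction.
The results we quote are Conway's classification of rational tangles and the invariance and
gluing properties of Bar-Natan's complex. No result of \cite{ILM}, \cite{KWZ} or \cite{LMZ} is used.

The auxiliary tools are known ones. Setting the dot at a distinguished end point to zero
follows \cite{KWZ}. Sliding a dot through a crossing is used in \cite{HN,Ali,AD}.
Transporting morphisms by attaching crossings goes back to \cite[Section~8.3]{BN}.
The factorization itself was suggested by the immersed curves of \cite{KWZ}, in which rational
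tangles become arcs in a punctured sphere, and a chord around a puncture crosses all arcs of
intermediate slope ending there. That replacement maps can be read off such curves is pointed out
in \cite{LMZ}, after Lemma~3.20. Curves play no role in the proof below.

\subsection{Structure of the paper}
Section~\ref{sec:bn} sets up Bar-Natan complexes of 4-ended tangles and the effect of twisting
their end points. Section~\ref{sec:rational} contains the factorization argument, and ends with
the proofs of Theorems~\ref{thm:step} and~\ref{thm:main}.

\section{Bar-Natan complexes of 4-ended tangles}\label{sec:bn}

\subsection{Dotted cobordisms}
Our tangle diagrams lie in a fixed disk and have end points $\NW,\NE,\SE,\SW$.
The base point is~$\SW$. We ignore the quantum grading until Remark~\ref{rmk:quantum}.

Let $\cC$ be the additive category generated by crossingless diagrams, in which morphisms are
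$R$-linear combinations of dotted cobordisms, subject to the following relations.
\begin{enumerate}[label=(\roman*)]
\item A sphere equals $0$, and a sphere with one dot equals~$1$.
\item Two dots on one component equal $-G$ times one dot.
\item (Neck cutting.) A cobordism with a tube equals $\Sigma'+\Sigma''+G\Sigma$.
Here $\Sigma$ arises by compressing the tube, and $\Sigma'$, $\Sigma''$ arise from $\Sigma$ by
dotting one or the other of the two new disks.
\item A cobordism with a dot on the component containing $\SW$ equals~$0$.
\end{enumerate}
Relations (i)--(iii) hold in the TQFT of $A$, with a dot acting as~$X$.
They imply Bar-Natan's relations $S$, $T$ and $4Tu$ (cf.\ \cite[Section~11.2]{BN}).
So the cube of resolutions of an oriented diagram $D$ gives a complex $[D]$ over $\cC$, whose
homotopy type is invariant under Reidemeister moves \cite[Theorem~1]{BN}.
The oriented resolution sits in homological degree zero. The differential leaves the oriented
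smoothing of a positive crossing, and enters that of a negative one.

Let $\cK$ be the category whose objects are the complexes $[D]$ of diagrams that enter the disk
at $\NW,\SW$ and leave it at $\NE,\SE$, and whose morphisms are homotopy classes of chain maps of
homological degree zero.
Gluing diagrams corresponds to taking the tensor product of their complexes, and this respects
chain maps and homotopies \cite[Theorem~2]{BN}.
In particular, let $E$ be a compatibly oriented diagram outside of the disk.
Gluing on $E$, applying the TQFT and reducing at $\SW$ respects (i)--(iv). It thus defines an
$R$-linear functor $F_E$ from $\cK$ to the homotopy category of complexes of $R$-modules, with
$F_E([D])=\kh{E\cup D}$.

For a point $a$ of a diagram that is not a crossing, let $X_a$ be the chain map that places a dot
at~$a$. We abbreviate
\[
X=X_{\NW}.
\]
This dot commutes with all cobordisms and satisfies $X^2=-GX$.
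So it makes $\cC$ and $\cK$ into $A$-linear categories. By (iv),
\begin{equation}\label{eq:vanish}
X=0\quad\text{on every crossingless diagram that joins $\NW$ to $\SW$.}
\end{equation}

Let $Q_0$ and $Q_\infty$ consist of two horizontal and two vertical arcs, respectively, and let
$S\colon Q_\infty\to Q_0$ be the saddle.

\begin{lem}\label{lem:end}
We have $\End_{\cC}(Q_0)=A$. If $e\in A$ satisfies $e\circ S=0$, then $e\in RX$.
\end{lem}
\begin{proof}
Cut necks parallel to the boundary, and evaluate closed components using (i)--(iii).
This writes any endomorphism of $Q_0$ as a combination of dotted identity cobordisms, and thus,
by (ii) and (iv), as $r+sX$ with $r,s\in R$.
Now join $\NW$ to $\NE$ and $\SW$ to $\SE$ outside of the disk, apply the TQFT and reduce.
Then $r+sX$ becomes multiplication by $r+sX$ on $A$, which proves the first claim.
The saddle becomes the injective map $R\to A$, $1\mapsto X+G$.
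By \eqref{eq:vanish} we have $(r+sX)\circ S=rS$, and so this vanishes only if $r=0$.
\end{proof}

\begin{lem}\label{lem:slide}
Let $a$ and $b$ be points on a strand of a tangle or knot diagram, just before and just after a
crossing. Then $X_a\simeq -G-X_b$.
\end{lem}
\begin{proof}
Up to a shift, the complex is the cone of the saddle map between the two smoothings of that
crossing. Let $h$ be the saddle in the opposite direction. Then $dh+hd$ is, on either smoothing,
the identity cobordism with a tube between its two local sheets. One sheet contains $a$ and the
other contains~$b$. Neck cutting gives $dh+hd=X_a+X_b+G$.
\end{proof}

\subsection{Rational tangles and twisting}
Let us recall Conway's classification \cite{Con,KL}. Up to isotopy fixing the boundary, the
rational tangles in the standard ball are indexed by their \emph{slopes} $x\in\Q\cup\{\infty\}$.
We denote them by $Q_x$, with $Q_0$ and $Q_\infty$ as above.
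A half twist of the two eastern end points changes $x$ by $\pm1$, and a half twist of the two
northern end points changes $1/x$ by $\pm1$, the signs being given by the direction of the twist.
The tangle $Q_{p/q}$ joins $\NW$ to $\SW$ if and only if $q$ is even.
Here and below, fractions are in lowest terms with $q\geq0$.

Let $\Qodd$ be the set of rational numbers with odd denominator. For $x\in\Qodd$, we may orient
both arcs of $Q_x$ from west to east, and choose a diagram to obtain an object
\[
C_x=[Q_x]\in\cK.
\]
For $n\in\Z$ we choose the horizontal two-strand braid with $|n|$ crossings.
We fix the sign of slopes so that these crossings are negative for $n>0$, and positive for $n<0$.

Let $\Gamma$ be the group of permutations of $\Qodd$ generated by
\[
\tau(x)=x+1\qquad\text{and}\qquad \nu(x)=\frac{x}{2x+1}.
\]

\begin{lem}\label{lem:twist}
For every $\varphi\in\Gamma$, there is an $A$-linear equivalence $\Phi\colon\cK\to\cK$ such that
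$\Phi(C_x)\cong C_{\varphi(x)}$ for all $x\in\Qodd$.
\end{lem}
\begin{proof}
It suffices to treat the generators. For $\tau$, glue a half twist to the eastern end points.
For $\nu$, glue a full twist to the northern end points. Both operations leave $\SW$ untouched and
preserve the orientations at the end points. So they define $R$-linear functors
$\Phi\colon\cK\to\cK$, which have the desired effect on slopes.
Gluing on the opposite twist gives an inverse up to natural isomorphism. Indeed, the two twists
cancel by Reidemeister~II moves outside of the original disk, and the homotopy equivalences of these
moves commute with chain maps inside of it.
Finally, $\Phi(X)$ is a dot on the strand starting at the new end point $\NW$, separated from that
end point by zero or two crossings. So $\Phi(X)=X$ in $\cK$ by Lemma~\ref{lem:slide}.
\end{proof}

Our Euclidean algorithm alternates between powers of $\tau$ and the element
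\[
\rho=\nu\circ\tau^{-1}\in\Gamma,\qquad \rho(x)=\frac{x-1}{2x-1},
\]
which interchanges $0$ and~$1$.

\begin{lem}\label{lem:euclid}
Let $x\in\Qodd$.
\begin{enumerate}[label=(\roman*)]
\item If $0<x<1$, then $\rho(x)\notin[0,1]$, and $\rho(x)$ has smaller denominator than~$x$.
\item We have $\End_{\cK}(C_x)=A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $x=p/q$. Then $\rho(x)=(p-q)/(2p-q)$ and $0<|2p-q|<q$.
Moreover, $|2\rho(x)-1|=q/|2p-q|>1$.

(ii) By (i) and induction on the denominator, some element of $\Gamma$ sends $x$ to~$0$.
The complex $C_0$ is the single object $Q_0$, so the claim follows from
Lemmas~\ref{lem:end} and~\ref{lem:twist}.
\end{proof}

\section{Rational replacements and the bound on $\lambda$}\label{sec:rational}

\subsection{Maps between two-strand twists}
Let $n\in\Z$. All crossings of $Q_n$ have the same sign, so the degree zero part of $C_n$ is just
the oriented resolution~$Q_0$. Every other resolution has a vertical smoothing, and the westernmost
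one joins $\NW$ to~$\SW$. By \eqref{eq:vanish}, $X$ vanishes on $C_n$ in all non-zero degrees.
Since $X$ commutes with the differential $d$, it follows that $X\circ d=d\circ X=0$.
Hence for all $m,n\in\Z$ there is a chain map
\[
\zeta_{m,n}\colon C_m\to C_n,\qquad\text{equal to $X$ in degree zero, and to $0$ elsewhere.}
\]

Next, consider the resolutions in which the last crossing has its oriented smoothing.
For $n\geq0$, they form a subcomplex of $C_{n+1}$, which is a copy of $C_n$.
For $n<0$, they form a quotient complex of $C_n$, which is a copy of $C_{n+1}$.
Either way we get a chain map $C_n\to C_{n+1}$. Composing these, we obtain for all $m\leq n$ a chain map
\[
\iota_{m,n}\colon C_m\to C_n,\qquad\text{equal to the identity in degree zero.}
\]

\begin{lem}\label{lem:integer}
\begin{enumerate}[label=(\roman*)]
\item Every morphism $C_1\to C_0$ is an $R$-multiple of $\zeta_{1,0}$.
\item Let $a,b,m\in\Z$. If $a\leq m$ or $m+1\leq b$, then $\zeta_{a,b}$ factors through $\iota_{m,m+1}$.
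\end{enumerate}
\end{lem}
\begin{proof}
(i) The complex $C_1$ is $S\colon Q_\infty\to Q_0$, in degrees $-1$ and~$0$.
A chain map $C_1\to C_0$ is therefore an endomorphism $e$ of $Q_0$ with $e\circ S=0$.
Now apply Lemma~\ref{lem:end}.

(ii) In the two respective cases, we have
\[
\zeta_{a,b}=\zeta_{m+1,b}\circ\iota_{m,m+1}\circ\iota_{a,m}
\qquad\text{and}\qquad
\zeta_{a,b}=\iota_{m+1,b}\circ\iota_{m,m+1}\circ\zeta_{a,m},
\]
because both composites equal $X$ in degree zero and vanish elsewhere.
\end{proof}

\subsection{Factoring through a rational tangle}
We now come to the main step.

\begin{prop}\label{prop:factor}
Let $x\in\Qodd$ and $n=\lfloor x\rfloor$. Then every morphism $C_n\to C_{n+1}$ in $\cK$ factors
through~$C_x$.
\end{prop}
\begin{proof}
Let us use induction on the denominator of~$x$. If $x$ is an integer, then $C_x=C_n$ and there is
nothing to show. Otherwise, applying Lemma~\ref{lem:twist} to $\tau^{-n}$, we may assume that $n=0$
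and $0<x<1$. Put $y=\rho(x)$ and $m=\lfloor y\rfloor$.
By Lemma~\ref{lem:euclid}(i), we have $m\neq0$, and the induction hypothesis applies to~$y$.

The equivalence associated with $\rho$ sends $C_0,C_1,C_x$ to $C_1,C_0,C_y$, up to isomorphism.
So it is enough to show that every morphism $C_1\to C_0$ factors through~$C_y$.
By Lemma~\ref{lem:integer}(i), such a morphism is a multiple of $\zeta_{1,0}$.
Since $m\neq0$, it factors through $\iota_{m,m+1}\colon C_m\to C_{m+1}$ by Lemma~\ref{lem:integer}(ii).
That map factors through $C_y$ by the induction hypothesis.
\end{proof}

\begin{prop}\label{prop:local}
For every $x\in\Qodd$, there are morphisms $f\colon C_0\to C_x$ and $g\colon C_x\to C_0$ in $\cK$
with $g\circ f=X$ and $f\circ g=X$.
\end{prop}
\begin{proof}
Let $n=\lfloor x\rfloor$. The endomorphism $X=\zeta_{0,0}$ of $C_0$ factors through $\iota_{n,n+1}$
by Lemma~\ref{lem:integer}(ii), and hence through $C_x$ by Proposition~\ref{prop:factor}.
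This provides $f$ and $g$ with $g\circ f=X$.

By Lemma~\ref{lem:euclid}(ii), $f\circ g$ is multiplication by some $e\in A$.
Using $A$-linearity, let us evaluate each of $fgfg$ and $gfgf$ in two ways.
We find $e^2=Xe$ and $X^2=eX$ in $A$, and so $(e-X)^2=0$.
But $A$ has no non-zero nilpotent elements, since $X\mapsto(0,-G)$ embeds it into $R\times R$.
Thus $e=X$.
\end{proof}

\begin{example}
For $x=2$, which corresponds to a crossing change, one may take $f=\iota_{0,2}$ and $g=\zeta_{2,0}$.
For $x=2/7$, the induction visits the slopes
\[
\tfrac27\overset{\rho}{\longmapsto}\tfrac53\overset{\tau^{-1}}{\longmapsto}\tfrac23
\overset{\rho}{\longmapsto}-1.
\]
It uses one factorization of $\zeta_{1,0}$ through $\iota_{1,2}$, and one through $\iota_{-1,0}$.
\end{example}

\subsection{From tangles to knots}
It remains to see that the dot $X$ turns into $-G$ once the tangles are closed up to knots.

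\begin{proof}[Proof of Theorem~\ref{thm:step}]
Orient $K$, and let $B$ be the ball in which the replacement takes place.
After an orientation-preserving homeomorphism of $S^3$, we may assume that $B$ is the standard ball
and that $K\cap B=Q_0$, with both arcs running from west to east.
(Note that $Q_0$ is its own mirror image, and that either arc can be reversed by a half rotation
supported near a disk that it cobounds with an arc in~$\partial B$.)
Then $J\cap B=Q_x$ for some~$x$. The replacement is proper, so $Q_x$ joins $\NW$ to $\NE$ and $\SW$
to $\SE$. In particular, $x\in\Qodd$.
Let $E$ be a diagram of the common part of $K$ and $J$ outside of~$B$.
Applying $F_E$ to the morphisms of Proposition~\ref{prop:local} gives chain maps between $\kh{K}$
and $\kh{J}$, whose two composites are homotopic to~$X_{\NW}$.

In the diagram of either knot, let us walk from $\NW$ to the base point $\SW$, following the
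orientation. We first run through the disk to~$\NE$. Then we follow an arc of $E$ to one of the two
entry points. That point is not $\NW$, since a knot has only one component, so it is~$\SW$.
Both the disk and its complement in $S^2$ contain exactly two arcs, and two arcs in a disk cross each
other an odd number of times if and only if their end points alternate. Self-crossings of an arc are
passed twice. So we pass through crossings an even number of times from $\NW$ to $\NE$, and an odd
number of times from $\NE$ to~$\SW$. The total is odd, and Lemma~\ref{lem:slide} yields
\[
X_{\NW}\simeq -G-X_{\SW}=-G
\]
on both $\kh{K}$ and $\kh{J}$. Changing the sign of one of the two chain maps finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a sequence of $k=u_q(K)$ proper rational replacements leading from $K$ to~$U$, and compose
the maps of Theorem~\ref{thm:step} along it. This gives chain maps between $\kh{K}$ and $\kh{U}$
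whose two composites are homotopic to~$G^k$. Hence $\lambda(K)\leq k$.
\end{proof}

\begin{remark}\label{rmk:quantum}
The maps in Theorem~\ref{thm:step} may be chosen homogeneous for the quantum grading, in which $G$
and the dot have degree~$-2$. Indeed, the maps $\iota_{m,n}$ and $\zeta_{m,n}$ are homogeneous, and the
functors and isomorphisms of Lemma~\ref{lem:twist} preserve that grading.
So the proof of Proposition~\ref{prop:factor} writes every homogeneous morphism as a composite of two
homogeneous ones. In this way, the argument also proves the graded bound \cite[Theorem~1.2]{LMZ}.
\end{remark}

\end{document}
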